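\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\s}{\sigma}
\newcommand{\BF}{\mathbb F}
\newcommand{\BW}{\mathbb W}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\tW}{\tilde W}
\newcommand{\ul}{\underline}
\newcommand{\bpi}{\boldsymbol\pi}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Br}{Br}

\begin{document}

\title{Full twists and rational points of Deligne-Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Deligne-Lusztig varieties, rational points, minimal length elements}
\subjclass[2020]{20G40, 14G15, 20F55}

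\begin{abstract}
A Deligne-Lusztig variety $X(w)$ of a reductive group over $\BF_q$ often has no points over small extensions of $\BF_q$. We determine, for all $w$, $q$ and $m$, whether $X(w)$ has a point over $\BF_{q^m}$. The answer does not depend on $q$. For a minimal length element, the condition is that no eigenvalue of $w$, twisted by Frobenius, has order larger than $m$. We deduce a similar criterion for affine Deligne-Lusztig varieties $X_w(b)$ with $b$ decent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $G$ be a connected reductive group over $\BF_q$ with Frobenius map $F$. To an element $w$ of the Weyl group, Deligne and Lusztig \cite{DL} attached the variety $X(w)$ of Borel subgroups $B$ such that $B$ and $F(B)$ are in relative position $w$. The numbers $|X(w)(\BF_{q^m})|$ link the unipotent representations of $G(\BF_q)$ to the Hecke algebra of $G(\BF_{q^m})$. Their analogs for affine Deligne-Lusztig varieties are twisted orbital integrals, which enter the counting of points on Shimura varieties.

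The variety $X(w)$ is never empty, so it has points over large extensions of $\BF_q$. Over small extensions it may have none. For instance, the Drinfeld space for $GL_n$ has no point over $\BF_{q^m}$ when $m<n$. This raises two basic questions.
\begin{itemize}
\item For which $m$ does $X(w)$ have a point over $\BF_{q^m}$? Equivalently, which relative positions occur between a flag over $\BF_{q^m}$ and its Frobenius conjugate?
\item How does the answer depend on $q$?
\end{itemize}

\subsection{The main results}
We answer both questions for every $G$ and every $w$. In this introduction we take $G$ to be split; the general statement is Theorem \ref{main}.

Let $d(w)$ be the largest order of an eigenvalue of $w$ on the reflection representation. Let $e(w)$ be the minimum of $d$ over the conjugacy classes whose class polynomial at $w$ is nonzero. It is computed by a finite recursion in the Weyl group (\S\ref{threshold}). Let $N$ be the number of positive roots.

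\begin{theorem}\label{intro1}
Let $G$ be split over $\BF_q$ and let $m\ge1$.
\begin{enumerate}
\item Suppose that $w$ has minimal length in its conjugacy class. Then $X(w)(\BF_{q^m})\neq\emptyset$ if and only if $m\ge d(w)$. If this holds and $w$ is elliptic, then
$$|X(w)(\BF_{q^m})|\equiv\pm q^N \pmod{q^{N+1}}.$$
\item For arbitrary $w$, we have $X(w)(\BF_{q^m})\neq\emptyset$ if and only if $m\ge e(w)$.
\end{enumerate}
\end{theorem}

There are no exceptions for small $q$ or for bad characteristic. Moreover, a point over $\BF_{q^m}$ forces a point over $\BF_{q^{m+1}}$, although these fields meet only in $\BF_q$.

Over a local field, an affine Deligne-Lusztig variety $X_w(b)$ is defined over $\BF_{q^m}$ as soon as $b$ is $m$-decent in the sense of Rapoport and Zink. In \S\ref{affine-setup} we define a threshold $e(w,b)$ by the same recursion in the Iwahori-Weyl group.

\begin{theorem}\label{intro2}
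Let $G$ be a split group over a local field with residue field $\BF_q$, and let $b$ be $m$-decent. Then $X_w(b)(\BF_{q^m})\neq\emptyset$ if and only if $m\ge e(w,b)$. If $X_w(b)$ is nonempty, then $e(w,b)$ is at most the largest Coxeter number of a simple factor of $G$.
\end{theorem}

See Theorem \ref{main-affine} for unramified groups and Corollary \ref{mazur} for the affine Grassmannian.

\subsection{Earlier results}
For a Coxeter element, Lusztig \cite{Lu} computed the number of points of $X(w)$ over every extension. He showed that the first points appear when $m$ is the Coxeter number.

More generally, suppose that $w$ lifts to a $d$-th root of the full twist in the braid monoid. Then there are no points for $m<d$, and the points for $m=d$ are described by the maximal tori of type $w$. See Brou\'e and Michel \cite[\S5]{BM} and Brou\'e, Malle and Michel \cite[\S3.2]{BMM}.

For arbitrary $w$, Shintani descent expresses $|X(w)(\BF_{q^m})|$ through unipotent characters and characters of Hecke algebras. This formula is due to Asai, Lusztig and Digne-Michel; see \cite[Proposition 3.3.7]{DMR}. Its terms carry signs and roots of unity, and it does not show directly when the sum vanishes. In the affine case, Zhou and Zhu \cite{ZZ} counted points of affine Deligne-Lusztig varieties in the affine Grassmannian asymptotically in $m$.

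To our knowledge, no general criterion was known, even for minimal length elements.

\subsection{Strategy}
The reduction method of Deligne and Lusztig, together with the results of Geck-Pfeiffer \cite{GP} and He-Nie \cite{HN12}, brings us to an elliptic element $w$ of minimal length. A point $B$ over $\BF_{q^m}$ gives a closed polygon $B,F(B),\dots,F^m(B)=B$ in the building. We use this polygon in two ways.

In section \ref{sec-geodesic}, we draw along it a closed local geodesic of length $2\pi m/d(w)$. Such a curve in a spherical building has length at least $2\pi$. Hence $m\ge d(w)$.

In section \ref{sec-polygon}, we view $X(w)(\BF_{q^m})$ as the set of $\BF_q$-points of a twisted form of the variety of all closed polygons. If $m\ge d(w)$, then the braid of the polygon contains a full twist. We prove this in section \ref{sec-twist} by adapting He and Nie's construction of the good elements of Geck and Michel \cite{GM}. A decomposition in the style of Deodhar \cite{De} then shows that exactly one Frobenius eigenvalue on the cohomology has the least $p$-adic valuation. The twisted Frobenius need not preserve the decomposition, but it only changes the eigenvalues by roots of unity. This gives the congruence, and hence a point, for every $q$.

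Decompositions of this kind for varieties attached to positive braids are also used by Mellit \cite{Me}. Producing points from a congruence goes back to Chevalley and Warning. See \cite{Es} for its cohomological form and \cite{Gow} for an application to finite groups of Lie type.

\section{Preliminaries}

\subsection{Deligne-Lusztig varieties}\label{setup}
Let $G$ be a connected reductive group over $\BF_q$ with Frobenius map $F$. Let $\CB$ be the variety of Borel subgroups, $N=\dim\CB$, and $\BW$ the absolute Weyl group. We write $\pos\colon\CB\times\CB\to\BW$ for the relative position. There is a diagram automorphism $\s$ of $\BW$ with $\pos(FB,FB')=\s(\pos(B,B'))$. Set
$$X(w)=\{B\in\CB;\ \pos(B,FB)=w\}.$$

We fix $m\ge1$ and write $X(w)(\BF_{q^m})$ for the set of $B\in X(w)$ with $F^mB=B$. This set is empty unless $\s^m(w)=w$. So we only need to consider the group $W=\BW^{\s^m}$, which equals $\BW$ if $G$ splits over $\BF_{q^m}$.

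We use the following standard facts; see \cite{St}. The group $W$ is a Coxeter group. Its set $S$ of simple reflections consists of the longest elements attached to the $\s^m$-orbits of simple reflections of $\BW$. The groups $W$ and $\BW$ have the same longest element, and lengths add in $W$ if and only if they add in $\BW$. The reflection representation $V$ of $W$ is the $\s^m$-fixed part of the real span of the roots. Finally, $\CB^{F^m}$ is the set of chambers of a thick building of type $(W,S)$, with Weyl distance $\pos$.

\subsection{Minimal length elements}\label{minimal}
In this subsection, $(W,S)$ is any finite Coxeter system with an automorphism $\s$. Then $W\rtimes\langle\s\rangle$ acts by isometries on the reflection representation $V$, and $\s$ preserves the fundamental chamber $C$. For $J\subset S$, let $W_J$ be the parabolic subgroup, $w_J$ its longest element, and $V_J$ the span of its roots.

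We write $w\to_\s w'$ if $w'$ is obtained from $w$ by a sequence of operations $y\mapsto sy\s(s)$ with $s\in S$, none of which increases the length. If moreover $\ell(w)=\ell(w')$, we write $w\approx_\s w'$. We call $w$ \emph{minimal} if it has minimal length in its $\s$-conjugacy class.

An \emph{angle} of $w$ is a number $\theta\in[0,\pi]$ such that $e^{i\theta}$ is an eigenvalue of $w\s$ on $V$. We call $w$ \emph{elliptic} if $0$ is not an angle. If $V\ne0$, let $\theta_w$ be the smallest angle and set
$$E_w=\ker\bigl(w\s+(w\s)^{-1}-2\cos\theta_w\bigr)\subset V.$$
A point of $E_w$ is \emph{regular} if every reflection hyperplane through it contains $E_w$. We say that $w$ is \emph{well placed} if $\bar C$ contains a regular point of $E_w$.

The following is \cite[Theorem 3.1 \& Proposition 1.2]{HN12}. Part (1) was first proved in \cite{GP} and \cite{GKP}.

\begin{theorem}\label{HN}
Let $w\in W$.
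\begin{enumerate}
\item There is a minimal element $w'$ with $w\to_\s w'$.
\item If $V\neq0$, there is a well placed element $w'$ with $w\to_\s w'$. In particular, $w\approx_\s w'$ if $w$ is minimal.
\end{enumerate}
\end{theorem}

\subsection{The threshold}\label{threshold}
We return to the group $W$ of \S\ref{setup}. Let $d(w)$ be the largest order of an eigenvalue of $w\s$ on $V$, with $d(w)=1$ if $V=0$. Since $w\s$ preserves a lattice, $e^{2\pi i/d(w)}$ is an eigenvalue when $V\neq0$. Thus
\begin{equation}\label{angle}
d(w)\le m\iff w\text{ has no angle in the open interval }(0,2\pi/m).
\end{equation}

We define a finite set $\CE(w)$ of minimal elements by induction on $\ell(w)$. If $w$ is minimal, then $\CE(w)=\{w\}$. Otherwise Theorem \ref{HN}(1) provides $w'\approx_\s w$ and $s\in S$ with $\ell(sw'\s(s))=\ell(w)-2$. We choose such a pair and put
$$\CE(w)=\CE(sw')\cup\CE(sw'\s(s)).$$
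The \emph{threshold} of $w$ is
$$e(w)=\min\{d(y);\ y\in\CE(w)\}.$$

This is the recursion that defines the class polynomials \cite{GP}, and the classes meeting $\CE(w)$ are those with nonzero class polynomial. Our proofs apply to any choices made in the recursion. Note that $\CE(w)$ contains a $\s$-conjugate of $w$, so $e(w)\le d(w)$.

\subsection{The reduction method}
Let $\CC$ be the set of chambers of a thick building with Weyl distance $\pos$. We also allow $\CC$ to be the quotient of a reductive group over a local field by an Iwahori subgroup. In that case $\pos$ takes values in the Iwahori-Weyl group.

A \emph{$\s$-automorphism} of $\CC$ is a bijection $\Phi$ with $\pos(\Phi c,\Phi c')=\s(\pos(c,c'))$. Given $\Phi$, set
$$\CC(w)=\{c\in\CC;\ \pos(c,\Phi c)=w\}.$$
For $\CC=\CB^{F^m}$ and $\Phi=F$, this is $X(w)(\BF_{q^m})$. The next lemma is the set-theoretic form of the argument in \cite[proof of Theorem 1.6]{DL}.

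\begin{lemma}\label{reduction}
Let $s$ be a simple reflection and $w'=sw\s(s)$.
\begin{enumerate}
\item If $\ell(w')=\ell(w)$, then $\CC(w)$ and $\CC(w')$ are in bijection.
\item If $\ell(w')=\ell(w)-2$, then $\CC(w)\neq\emptyset$ if and only if $\CC(sw)\cup\CC(w')\neq\emptyset$.
\end{enumerate}
Consequently $\CC(w)\ne\emptyset$ if and only if $\CC(y)\neq\emptyset$ for some $y\in\CE(w)$.
\end{lemma}

\begin{proof}
(1) We may assume that $w\neq w'$. By the exchange condition, $sw<w$ or $sw'<w'$. By symmetry, assume that $z=sw<w$. Then $w=sz$ and $w'=z\s(s)$, and the lengths add in both products.

For $c\in\CC(w)$, there is a unique $c'$ with $\pos(c,c')=s$ and $\pos(c',\Phi c)=z$. It lies in $\CC(w')$. For $c'\in\CC(w')$, there is a unique $c''$ with $\pos(c',c'')=z$ and $\pos(c'',\Phi c')=\s(s)$. The maps $c\mapsto c'$ and $c'\mapsto\Phi^{-1}c''$ are inverse to each other.

(2) Let $c\in\CC(w)$. Choose $c_1,c_2$ with $\pos(c,c_1)=s$, $\pos(c_1,c_2)=w'$ and $\pos(c_2,\Phi c)=\s(s)$. The chambers $c_2$ and $\Phi c_1$ lie in the same $\s(s)$-panel. Hence $\pos(c_1,\Phi c_1)$ is $w'$ or $w'\s(s)=sw$.

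Conversely, let $c_1\in\CC(sw)\cup\CC(w')$. The $\s(s)$-panel of $\Phi c_1$ contains a chamber $c_2$ with $\pos(c_1,c_2)=w'$. By thickness, the $s$-panel of $c_1$ contains a chamber $c$ different from $c_1$ and $\Phi^{-1}c_2$. Then $c\in\CC(w)$.
\end{proof}

\section{From a minimal element to the full twist}\label{sec-twist}

In this section and the next, $(W,S,\s)$ is as in \S\ref{minimal}.

\subsection{Well placed elements}\label{placed}
Let $w$ be well placed and $\theta=\theta_w$. Choose a regular point $v\in\bar C$ of $E_w$ of norm $1$, and let $J=\{s\in S;\ sv=v\}$. Then $J\neq S$, and the reflection hyperplanes of $W_J$ are exactly those containing $E_w$. So $w\s$ permutes them.

Write $w=ux$, where $u\in W_J$ and $x$ is the shortest element of $W_Jw$. Put $\tau=x\s$. The chambers $C$ and $\tau C$ lie on the same side of each hyperplane of $W_J$. Hence conjugation by $\tau$ preserves $J$. We denote this automorphism of $(W_J,J)$ by $\tau$ as well. For $y\in W_J$ and $s\in J$, we have
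\begin{equation}\label{transfer}
\ell(yx)=\ell(y)+\ell(x),\qquad s(yx)\s(s)=\bigl(sy\tau(s)\bigr)x.
\end{equation}
In particular, if $w$ is minimal, then $u$ is minimal in $(W_J,J,\tau)$. The angles of $u$ are angles of $w$, because $u\tau=w\s$ on $V_J$.

The maps $\tau$ and $w\s$ agree on $E_w$. If $0<\theta<\pi$, they rotate the plane spanned by $v$ and $\tau v$ through the angle $\theta$. We parametrize the unit circle of this plane by arc length, so that
\begin{equation}\label{circle}
\gamma(0)=v,\qquad w\s\gamma(t)=\tau\gamma(t)=\gamma(t+\theta).
\end{equation}

\begin{lemma}\label{elliptic}
Let $w$ be minimal. Then there are a $\s$-stable subset $K\subset S$ and an elliptic element $w'$ of $(W_K,K,\s)$ with $w\approx_\s w'$.
\end{lemma}

\begin{proof}
This is well known. We may assume that $w$ is not elliptic and, by Theorem \ref{HN}(2), that it is well placed. Then $\tau v=v$. Only one chamber contains $v$ in its closure and lies on the same side as $C$ of all hyperplanes of $W_J$. So $\tau C=C$ and $x=1$. Thus $w\in W_J$ and $\s(J)=J$, and we conclude by induction on $|S|$.
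\end{proof}

\subsection{Powers in the braid monoid}
Let $\Br^+(W)$ be the braid monoid, and let $\ul w\in\Br^+(W)$ be the canonical lift of $w$. The \emph{full twist} $\bpi_J=\ul{w_J}^{\,2}$ is central in $\Br^+(W_J)$. We write $\bpi=\bpi_S$ and
$$\beta_m(w)=\ul w\,\s(\ul w)\cdots\s^{m-1}(\ul w).$$

He and Nie \cite[\S5]{HN12} computed this braid for suitable minimal elements when $m$ is the order of $w\s$. We follow their method to treat exponents unrelated to this order.

\begin{proposition}\label{twist}
Let $w$ be a minimal element all of whose angles are at least $2\pi/m$. Then there is $w'\approx_\s w$ such that $\bpi$ divides $\beta_m(w')$ in $\Br^+(W)$.
\end{proposition}

\begin{proof}
We argue by induction on $|S|$, the case $S=\emptyset$ being trivial. We may assume that $w$ is well placed, and we use the notation of \S\ref{placed}. If $\theta=\pi$, then $w\s=-1$, so $w=w_S$ and $m\ge2$. The statement is then clear. Assume now that $\theta<\pi$. We first show that

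(a) \emph{$\beta_m(x)$ is left divisible by $\ul{w_Jw_S}\cdot\ul{w_Sw_J}$.}

For chambers $A=yC$ and $A'=y'C$, set $[A,A']=\ul{y^{-1}y'}$. Call $t\in\mathbb R$ regular if $\gamma(t)$ is a regular point of $E_w$. For such $t$, let $A(t)$ be the chamber that contains $\gamma(t)$ in its closure and lies on the same side as $C$ of all hyperplanes of $W_J$. All multiples of $\theta$ and of $\pi$ are regular, and
$$A(i\theta)=\tau^iC,\qquad A(\pi)=w_Jw_SC,\qquad A(2\pi)=C.$$

A reflection hyperplane not belonging to $W_J$ meets the circle in two antipodal points. So for regular $t\le t'\le t''\le t+\pi$, no hyperplane separates $A(t')$ from both $A(t)$ and $A(t'')$. It follows that
\begin{equation}\label{concat}
[A(t),A(t')]\,[A(t'),A(t'')]=[A(t),A(t'')].
\end{equation}
We have $\beta_m(x)=\prod_{i=0}^{m-1}[A(i\theta),A((i+1)\theta)]$ and $m\theta\ge2\pi$. Using \eqref{concat}, we refine this subdivision of $[0,m\theta]$ at $\pi$ and $2\pi$. Then we merge the factors lying in $[0,\pi]$, and those lying in $[\pi,2\pi]$. The first two factors become $\ul{w_Jw_S}$ and $\ul{w_Sw_J}$. This proves (a).

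Now apply the induction hypothesis to $u$ in $(W_J,J,\tau)$. We get $u'\approx_\tau u$ with
$$\ul{u'}\,\tau(\ul{u'})\cdots\tau^{m-1}(\ul{u'})=\beta\,\bpi_J\qquad\text{for some }\beta\in\Br^+(W_J).$$
Put $w'=u'x$. By \eqref{transfer}, $w'\approx_\s w$. For $s\in J$, the element $x\s(s)=\tau(s)x$ has length $\ell(x)+1$, so $\ul x\,\s(\ul s)=\tau(\ul s)\,\ul x$. Therefore
$$\beta_m(w')=\beta\,\bpi_J\,\beta_m(x).$$
Finally, $\ul{w_J}\cdot\ul{w_Jw_S}\cdot\ul{w_Sw_J}\cdot\ul{w_J}=\bpi$. Since $\bpi$ is central, conjugating by $\ul{w_J}$ in the braid group gives $\bpi_J\cdot\ul{w_Jw_S}\cdot\ul{w_Sw_J}=\bpi$. The proposition now follows from (a).
\end{proof}

\section{Closed geodesics}\label{sec-geodesic}

\begin{proposition}\label{geodesic}
Let $\CC$ be a thick building of type $(W,S)$, and let $\Phi$ be a $\s$-automorphism of $\CC$ with $\Phi^m=1$. Let $w$ be a minimal elliptic element with $\CC(w)\neq\emptyset$. Then all angles of $w$ are at least $2\pi/m$.
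\end{proposition}

\begin{proof}
We may assume that $V\ne0$. By Theorem \ref{HN}(2) and Lemma \ref{reduction}(1), we may also assume that $w$ is well placed. Note that $\s^m=1$. If $m=1$, then $w\s=1$, which is not elliptic. So $m\ge2$, and it remains to treat the case $0<\theta<\pi$, where $\theta=\theta_w$.

Let $|\CC|$ be the spherical realization of $\CC$, whose apartments are copies of the unit sphere of $V$. It is a CAT(1) space \cite[Theorem II.10A.4]{BH}. Hence a local geodesic of length less than $\pi$ is the unique geodesic between its endpoints \cite[Proposition II.1.4]{BH}.

For a unit vector $y\in\bar C$, let $[c,y]$ be the point of type $y$ in the chamber $c$. Then $\Phi$ acts on $|\CC|$ by the isometry $[c,y]\mapsto[\Phi c,\s y]$.

Let $c\in\CC(w)$. An apartment containing $c$ and $\Phi c$ gives an isometric embedding $\iota$ of the unit sphere with $\iota(y)=[c,y]$ and $\iota(wy)=[\Phi c,y]$ for $y\in\bar C$. Thus
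$$\Phi\iota(y)=\iota(w\s y)\qquad\text{for all unit vectors }y\in\bar C.$$
Let $\gamma$ be as in \eqref{circle}. Every reflection hyperplane through $\gamma(0)$ contains the whole circle. So there is $\varepsilon\in(0,\theta)$ with $\gamma(t)\in\bar C$ for $|t|\le\varepsilon$. For these $t$, we get $\Phi\iota\gamma(t)=\iota\gamma(t+\theta)$.

Define $f\colon\mathbb R\to|\CC|$ by $f(t+i\theta)=\Phi^i\iota\gamma(t)$ for $0\le t\le\theta$ and $i\in\BZ$. By the last equality, $f$ is well defined and agrees with $\iota\gamma$ on $[-\varepsilon,\theta+\varepsilon]$. Hence $f$ is a local geodesic. Put $L=m\theta$. Since $\Phi^m=1$, we have $f(L)=f(0)$.

Suppose that $L<2\pi$. Then $t\mapsto f(L/2+t)$ and $t\mapsto f(L/2-t)$, for $0\le t\le L/2$, are local geodesics of length less than $\pi$ with the same endpoints. So they coincide. This is impossible, because $f$ is injective near $L/2$. Therefore $m\theta\ge2\pi$.
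\end{proof}

\section{The variety of polygons}\label{sec-polygon}

\subsection{A decomposition}
We return to the setting of \S\ref{setup}. For $w_1,\dots,w_r\in\BW$, consider the variety
$$Y(w_1,\dots,w_r)=\{(B_0,\dots,B_r)\in\CB^{r+1};\ \pos(B_{i-1},B_i)=w_i,\ B_r=B_0\}$$
over $\bar\BF_q$. If the lengths of two consecutive entries add, then replacing them by their product gives an isomorphic variety. So the isomorphism class depends only on the braid $\ul{w_1}\cdots\ul{w_r}\in\Br^+(\BW)$.

\begin{lemma}\label{pieces}
Suppose that the full twist divides $\ul{w_1}\cdots\ul{w_r}$. Then $Y(w_1,\dots,w_r)$ has a finite filtration by closed subvarieties whose successive differences have the form $\mathbb G_{\mathrm m}^a\times\mathbb A^b$ with $b\ge N$. Exactly one of them has $b=N$.
\end{lemma}

\begin{proof}
Conjugation by $\ul{w_S}$ preserves $\Br^+(\BW)$. So we may replace the variety by $Y=Y(w_S,s_1,\dots,s_n,w_S)$, where the $s_i$ are simple reflections of $\BW$. A point of $Y$ is a tuple $(B',B_0,\dots,B_n)$ such that $\pos(B_{i-1},B_i)=s_i$ and $B'$ is opposite to both $B_0$ and $B_n$.

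Fix a Borel subgroup $B^*$ with unipotent radical $U$, and identify $\CB$ with $G/B^*$. For $y\in\BW$, let $U_y\subset U$ be the usual subgroup of dimension $\ell(y)$ that parametrizes the cell $U\dot yB^*/B^*$. We partition $Y$ according to the values of
$$y=\pos(B^*,B'),\qquad z_i=\pos(B',B_i)\quad(0\le i\le n).$$
Here $z_0=z_n=w_S$. The closure of a piece meets another piece only if the latter has a smaller value of $\ell(y)+\sum\ell(z_i)$. So the pieces are the successive differences of a filtration by closed subvarieties.

The opposite pairs $(B',B_0)$ with a given $y$ can be written uniquely as $(gB^*,g\dot w_SB^*)$ with $g\in U_y\dot yU\cong\mathbb A^{N+\ell(y)}$. Translating by $g^{-1}$ splits off this affine space, so we may assume that $B'=B^*$ and $B_0=\dot w_SB^*$.

Now choose $B_1,\dots,B_n$ in turn. Given $B_{i-1}$, the possible $B_i$ form an affine line. If $z_{i-1}s_i>z_{i-1}$, then $z_i=z_{i-1}s_i$ on the whole line. If $z_{i-1}s_i<z_{i-1}$, then $z_i=z_{i-1}s_i$ at one point and $z_i=z_{i-1}$ elsewhere. Translating by the element of $U_{z_{i-1}}$ that parametrizes $B_{i-1}$ trivializes each of these fibrations.

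Hence a nonempty piece is isomorphic to $\mathbb G_{\mathrm m}^a\times\mathbb A^b$, where
$$a=\#\{i;\ z_i=z_{i-1}\},\qquad b=N+\ell(y)+\#\{i;\ z_i>z_{i-1}\}.$$
Since $z_0=z_n=w_S$, we have $b=N$ if and only if $y=1$ and $z_i=w_S$ for all $i$. This piece is nonempty.
\end{proof}

\subsection{A congruence}

\begin{proposition}\label{congruence}
Let $w\in W=\BW^{\s^m}$. Suppose that $\bpi$ divides $\beta_m(w)$ in $\Br^+(W)$. Then
$$|X(w)(\BF_{q^m})|\equiv\pm q^N\pmod{q^{N+1}}.$$
In particular, $X(w)(\BF_{q^m})\neq\emptyset$.
\end{proposition}

\begin{proof}
Since $\s^m(w)=w$, we may write $Y=Y(w,\s(w),\dots,\s^{m-1}(w))$ as
$$Y=\{(B_i)_{i\in\BZ/m\BZ};\ \pos(B_i,B_{i+1})=\s^i(w)\text{ for all }i\}\subset\CB^m.$$
The map $F'\colon(B_i)_i\mapsto(FB_{i-1})_i$ is the Frobenius map of an $\BF_q$-structure on $\CB^m$, namely that of the Weil restriction from $\BF_{q^m}$. It preserves $Y$. The map $B\mapsto(F^iB)_i$ identifies $X(w)(\BF_{q^m})$ with $Y^{F'}$.

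By \S\ref{setup}, the inclusion $W\subset\BW$ induces a homomorphism $\Br^+(W)\to\Br^+(\BW)$ that respects canonical lifts and full twists. So Lemma \ref{pieces} applies to $Y$. For the $\BF_q$-structure given by $F'$, the filtration and the isomorphisms of that lemma are all defined over some finite field $\BF_Q$, with $Q=q^r$.

We use $l$-adic cohomology with compact support, where $l\nmid q$. The Frobenius eigenvalues on $H^*_c(\mathbb G_{\mathrm m}^a\times\mathbb A^b)$ over $\BF_Q$ are $Q^b,\dots,Q^{a+b}$, and $Q^b$ occurs once. Apply the long exact sequences of the filtration. We find that all eigenvalues of $(F')^r$ on $H^*_c(Y)=\bigoplus_iH^i_c(Y)$ have the form $Q^j$ with $j\ge N$. The eigenvalue $Q^N$ occurs only once among all the pieces, so it occurs exactly once in $H^*_c(Y)$.

It follows that each eigenvalue of $F'$ on $H^*_c(Y)$ has the form $\zeta q^j$, with $\zeta$ a root of unity and $j\ge N$. Exactly one of them, say $\zeta_0q^N$, has $j=N$. Its inverse is the only zero or pole of absolute value $q^{-N}$ of the zeta function of $(Y,F')$. This function has rational coefficients, so $\zeta_0=\pm1$.

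By the Grothendieck trace formula, $|Y^{F'}|=\pm q^N+q^{N+1}\alpha$ for an algebraic integer $\alpha$. Since $\alpha$ is rational, it lies in $\BZ$.
\end{proof}

\section{Proof of the main theorem}

We can now state and prove the general form of Theorem \ref{intro1}. Recall that $X(w)(\BF_{q^m})$ is empty if $\s^m(w)\neq w$.

\begin{theorem}\label{main}
Let $G$ be a connected reductive group over $\BF_q$, let $m\ge1$, and let $w\in W=\BW^{\s^m}$. All notions below are taken in $(W,S,\s)$.
\begin{enumerate}
\item Suppose that $w$ is minimal. Then $X(w)(\BF_{q^m})\neq\emptyset$ if and only if $m\ge d(w)$. If this holds and $w$ is elliptic, then $|X(w)(\BF_{q^m})|\equiv\pm q^N\pmod{q^{N+1}}$.
\item In general, $X(w)(\BF_{q^m})\neq\emptyset$ if and only if $m\ge e(w)$.
\end{enumerate}
\end{theorem}

\subsection{Reduction to elliptic elements}
Part (2) follows from part (1) and Lemma \ref{reduction}. So let $w$ be minimal. Replacing $w$ by an element $w'\approx_\s w$ changes neither $d(w)$ nor the number of points. By Lemma \ref{elliptic}, we may assume that $w$ is an elliptic element of $W_K$ for a $\s$-stable subset $K$ of $S$. It is minimal in $W_K$.

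On $V/V_K$, the map $w\s$ acts as $\s$, and $\s^m=1$. So by \eqref{angle}, the inequality $m\ge d(w)$ is equivalent to the following condition.

(a) \emph{All angles of $w$ in $(W_K,K,\s)$ are at least $2\pi/m$.}

\subsection{The necessary condition}
Let $B\in X(w)(\BF_{q^m})$. Since $w\in W_K$ and $\s(K)=K$, the $K$-residue of $B$ in $\CB^{F^m}$ is stable under $F$. It is a thick building of type $(W_K,K)$ on which $F^m$ acts trivially. Proposition \ref{geodesic} gives (a).

\subsection{Existence of points}
Suppose that (a) holds. By Proposition \ref{twist}, we may assume that $\bpi_K$ divides $\beta_m(w)$ in $\Br^+(W_K)$. Let $L$ be the $F$-stable standard Levi subgroup corresponding to $K$. By Proposition \ref{congruence}, the Deligne-Lusztig variety of $L$ attached to $w$ has a point over $\BF_{q^m}$. The flag variety of $L$ embeds in $\CB$ compatibly with $F$ and with relative positions. Hence $X(w)(\BF_{q^m})\neq\emptyset$.

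If $w$ is elliptic in $W$, we may take $K=S$ and $L=G$. Then Proposition \ref{congruence} also gives the congruence. This completes the proof of Theorem \ref{main}.

\subsection{Some examples}
For $GL_n$, the number $d(w)$ is the length of the longest cycle of $w$. For $Sp_{2n}$ and $SO_{2n+1}$, suppose that $w$ has positive cycles of lengths $\lambda_i$ and negative cycles of lengths $\mu_j$. Then $d(w)=\max_{i,j}\{\lambda_i,2\mu_j\}$.

For the unitary group $U_3$, a simple reflection $s$ and even $m$, we have $d(s)=6$. We recover the classical fact that the Hermitian curve has the same points over $\BF_{q^4}$ as over $\BF_{q^2}$.

The threshold $e(w)$ can be smaller than $d(w)$. In $GL_4$, let $w=w_Ss_1$. This is a $4$-cycle of length $5$. We have $\ell(s_2ws_2)=3$, and $s_2w$ is a $3$-cycle. So $e(w)\le3$. A point over $\BF_{q^2}$ would force $w=w^{-1}$. Hence $e(w)=3$, while $d(w)=4$.

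\section{Affine Deligne-Lusztig varieties}

\subsection{The statement}\label{affine-setup}
Let $k$ be a non-archimedean local field with residue field $\BF_q$ and uniformizer $\varpi$. Let $\breve k$ be its completed maximal unramified extension, $\s$ the Frobenius automorphism, and $k_m$ the fixed field of $\s^m$.

In this section, $G$ is an unramified connected reductive group over $k$ that splits over $k_m$. Let $T$ be a maximal torus of a Borel subgroup, both defined over $k$. Let $\mathfrak a$ be a $\s$-stable alcove in the apartment of $T$, and $I\subset G(\breve k)$ its Iwahori subgroup. Let $\tW=X_*(T)\rtimes W_0$ be the Iwahori-Weyl group and $W_a\subset\tW$ the affine Weyl group. We write $t^\lambda\in\tW$ for the image of $\lambda(\varpi)$. For $w\in\tW$ and $b\in G(\breve k)$, set
$$X_w(b)=\{gI\in G(\breve k)/I;\ g^{-1}b\s(g)\in I\dot wI\}.$$

Let $[b]$ be the $\s$-conjugacy class of $b$, $J_b$ its $\s$-centralizer, and $\nu_b$ its Newton homomorphism \cite{Ko}. We call $b$ \emph{$m$-decent} if $m\nu_b$ is a cocharacter and
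$$b\,\s(b)\cdots\s^{m-1}(b)=(m\nu_b)(\varpi).$$
Every class contains an $m$-decent element for sufficiently divisible $m$, and an $m$-decent element lies in $G(k_m)$; see \cite[Chapter 1]{RZ}. For such $b$, the map $\s^m$ acts on $X_w(b)$, and $X_w(b)(\BF_{q^m})$ denotes its set of fixed points.

Theorem \ref{HN}(1) holds for $\tW$ by \cite[\S2]{HN14}. So we can define $\CE(w)$ as in \S\ref{threshold}. Let $d(w)$ be the largest order of an eigenvalue of the linear part of $w\s$ on $X_*(T)_{\mathbb R}$. Set
$$e(w,b)=\min\{d(y);\ y\in\CE(w),\ \dot y\in[b]\},$$
where the minimum of the empty set is $\infty$.

\begin{theorem}\label{main-affine}
Let $w\in\tW$ and let $b$ be $m$-decent. Then $X_w(b)(\BF_{q^m})\neq\emptyset$ if and only if $m\ge e(w,b)$.
\end{theorem}

\subsection{Minimal elements of $\tW$}\label{affine-min}
An element $x\in\tW$ is \emph{straight} if $\ell(x\s(x)\cdots\s^{j-1}(x))=j\ell(x)$ for all $j\ge1$. Let $w\in\tW$ be minimal. We need two known facts.

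(a) We have $w\approx_\s ux$, where $x$ is straight and $u\in W_K$ for a set $K$ of simple affine reflections. Here $W_K$ is finite, $x$ is the shortest element of $W_Kx$, and $x\s(K)x^{-1}=K$.

(b) The double coset $I\dot u\dot xI$ is contained in $[\dot x]$. Every $J_{\dot x}$-orbit on $X_{ux}(\dot x)$ meets $P_K/I$, where $P_K$ is the standard parahoric subgroup of type $K$.

Fact (a) is proved in \cite[\S2]{HN14}. Fact (b) is \cite[Theorem 3.5 and the proof of Theorem 4.8]{He14}. The arguments there are group-theoretic and apply in any characteristic; compare \cite[\S2]{He16}.

Let $x$ be straight, with Newton homomorphism $\nu=\nu_{\dot x}\in X_*(T)_{\mathbb Q}$. Let $M$ be the centralizer of $\nu$. An \emph{$M$-wall} is an affine root hyperplane attached to a root of $M$. Let $\mathfrak a_M$ be the alcove for the $M$-walls that contains $\mathfrak a$.

For sufficiently divisible $j$, we have $(x\s)^j=t^{j\nu}$ on the apartment. By straightness, a wall separating $\mathfrak a$ from $x\mathfrak a$ also separates $\mathfrak a$ from $t^{j\nu}\mathfrak a$. So it is not an $M$-wall. Since the linear part of $x\s$ fixes $\nu$, we obtain:

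(c) The map $x\s$ preserves $\mathfrak a_M$.

\begin{lemma}\label{decent}
Let $x$ be straight and $b$ be $m$-decent, with $\dot x=g^{-1}b\s(g)$. Then $x\s(x)\cdots\s^{m-1}(x)=t^{m\nu}$, and the element
$$n=g^{-1}\s^m(g)=(m\nu)(\varpi)^{-1}\,\dot x\,\s(\dot x)\cdots\s^{m-1}(\dot x)$$
lies in $T(\breve k)\cap I$.
\end{lemma}

\begin{proof}
We have $\nu=g^{-1}\nu_bg$. So $m\nu\in X_*(T)$, and the two expressions for $n$ agree by decency. Let $z\in\tW$ be the image of $n$. We must show that $z=1$.

The map $\s^m$ acts trivially on $\tW$. Hence $g^{-1}\s^m(g)$ lies in the kernel of the Kottwitz homomorphism $G(\breve k)\to\tW/W_a$, and $z\in W_a$. Write $z=t^\lambda z_0$, with $\lambda$ in the coroot lattice and $z_0\in W_0$.

The element $z=t^{-m\nu}(x\s)^m$ has finite order, and $z_0$ fixes $\nu$. So $z_0$ lies in the Weyl group of $M$, and $\lambda\in(1-z_0)X_*(T)_{\mathbb Q}$ lies in the rational span of the coroots of $M$. Since $M$ is a Levi subgroup, $\lambda$ lies in its coroot lattice. Thus $z$ belongs to the affine Weyl group of $M$. By (c), it preserves $\mathfrak a_M$. Hence $z=1$.
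\end{proof}

\subsection{Proof of Theorem \ref{main-affine}}
By Lang's theorem, the set $\CC$ of $\s^m$-fixed points of $G(\breve k)/I$ is the quotient of $G(k_m)$ by an Iwahori subgroup. The map $b\s$ is a $\s$-automorphism of $\CC$, and $\CC(w)=X_w(b)(\BF_{q^m})$. By Lemma \ref{reduction}, we may assume that $w$ is minimal and has the form $ux$ of \S\ref{affine-min}(a).

If $\dot x\notin[b]$, then $X_w(b)=\emptyset$ and $e(w,b)=\infty$ by \S\ref{affine-min}(b). So assume that $\dot x=g^{-1}b\s(g)$. Then $e(w,b)=d(w)$.

Multiplication by $g$ identifies $X_w(\dot x)$ with $X_w(b)$. Under this identification, $\s^m$ corresponds to
$$\Psi=n\s^m=(m\nu)(\varpi)^{-1}(\dot x\s)^m,$$
with $n$ as in Lemma \ref{decent}. The group $J_{\dot x}$ commutes with $\dot x\s$ and centralizes $\nu$, so it commutes with $\Psi$. By \S\ref{affine-min}(b), it suffices to decide whether $\Psi$ has a fixed point on $X_w(\dot x)\cap P_K/I$.

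The translation $t^{m\nu}=(x\s)^m$ permutes the finitely many walls of $W_K$. So these are $M$-walls, and $(x\s)^m$ centralizes $W_K$. Let $I_M=I\cap M(\breve k)$ and $P_M=I_MW_KI_M$. Then $P_K/I=P_M/I_M$ is the flag variety of the reductive quotient $H$ of the parahoric subgroup $P_M$.

By \S\ref{affine-min}(a) and (c), the map $F_x\colon p\mapsto\dot x\s(p)\dot x^{-1}$ preserves $I_M$ and $P_M$. It induces a Frobenius map for an $\BF_q$-structure on $H$, and acts on the Weyl group $W_K$ of $H$ through $x\s$. Let $p\in P_M$. Since $(m\nu)(\varpi)$ is central in $M$ and $n\in I$, we have
$$p^{-1}\dot x\s(p)=p^{-1}F_x(p)\,\dot x,\qquad \Psi(pI)=F_x^m(p)I.$$
Moreover, $\ell(yx)=\ell(y)+\ell(x)$ for $y\in W_K$. Therefore $X_w(\dot x)\cap P_K/I$ is the Deligne-Lusztig variety $X(u)$ of $(H,F_x)$, and $\Psi$ acts on it as $F_x^m$.

As in \eqref{transfer}, $u$ is minimal in $(W_K,K,x\s)$. By Theorem \ref{main}(1), a fixed point exists if and only if the eigenvalues of the linear part of $w\s$ on the span of the coroots of $K$ have order at most $m$. On the quotient of $X_*(T)_{\mathbb R}$ by this span, $w\s$ and $x\s$ have the same linear part. Its $m$-th power is trivial by Lemma \ref{decent}. So the condition is $d(w)\le m$, and the theorem is proved.

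\subsection{Mazur's inequality over a finite field}
Now let $G$ be split, and let $h$ be the largest Coxeter number of a simple factor ($h=1$ for a torus). The order of an eigenvalue of an element of $W_0$ divides a degree of $W_0$ \cite[Theorem 3.4]{Sp}. So $d(y)\le h$ for all $y\in\tW$.

Suppose that $X_w(b)\neq\emptyset$. Lemma \ref{reduction} for $G(\breve k)/I$, together with \S\ref{affine-min}(b), shows that $e(w,b)$ is finite. Hence $e(w,b)\le h$, and Theorem \ref{intro2} follows. The bound is attained for $b=1$ and $w$ a Coxeter element of $W_0$.

For a dominant coweight $\mu$, let $X_\mu(b)$ be the affine Deligne-Lusztig variety in the affine Grassmannian. It is the image of the union of the $X_w(b)$ with $w\in W_0t^\mu W_0$. By Mazur's inequality and its converse \cite{Ga}, it is nonempty if and only if $b$ and $t^\mu$ have the same Kottwitz invariant and the dominant conjugate of $\nu_b$ is at most $\mu$ in the dominance order.

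\begin{corollary}\label{mazur}
Let $G$ be split and $b$ be $m$-decent, and suppose that $X_\mu(b)\neq\emptyset$. Then $X_\mu(b)$ has a point over $\BF_{q^m}$ if $m\ge h$. If $G$ is simple and $b$ is basic, the same holds for
\begin{itemize}
\item $m\ge2$, when $-1\in W_0$;
\item $m\ge3$, in type $E_6$;
\item $m\ge4$, in type $D_n$ with $n$ odd.
\end{itemize}
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{intro2}.

In the three listed cases, $W_0$ contains an elliptic element $z$ of order $2$, $3$ and $4$ respectively. We may take $-1$, the fourth power of a Coxeter element, and an element with negative cycles of lengths $2,1,\dots,1$. Let $w=t^\mu z$. Its Newton point is zero and its Kottwitz invariant is that of $b$, so $\dot w\in[b]$. Since $\CE(w)$ contains a conjugate of $w$, we get $e(w,b)\le d(z)$. Now apply Theorem \ref{main-affine}.
\end{proof}

\end{document}
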